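# Multiple skew-orthogonal polynomials, real matrices with a source and the Pfaffian tacnode process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We realize multiple skew-orthogonal polynomials in an ensemble of real symmetric matrices with a unitarily averaged source, and we determine the eigenvalue statistics when a gap in the spectrum closes. The limit is a new Pfaffian point process, the orthogonal counterpart of the tacnode process, and we compute its kernel. The limit is universal. It appears for uniformly convex potentials and any number of weights, provided the two source eigenvalues next to the gap have macroscopic multiplicities. Across the transition, a ratio of Pfaffian $\tau$-functions converges to the GOE Tracy–Widom distribution.

*Keywords:* multiple skew-orthogonal polynomials; Pfaffian $\tau$-function; external source; tacnode; universality.

## 1. Introduction

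Orthogonal polynomials tie random matrices to integrable systems at two levels. At finite size, the partition function is a $\tau$-function and the polynomials give the correlation kernel. At large size, their asymptotics produce universal point processes.

Both levels are visible in the Hermitian model with an external source,
$$e^{-N\operatorname{Tr}(V(X)-AX)}\,dX. \tag{1.1}$$
Bleher and Kuijlaars [6] identified its average characteristic polynomial with a multiple orthogonal polynomial for the weights
$$\omega_k(x)=e^{-N(V(x)-a_kx)}, \tag{1.2}$$
where the $a_k$ are the distinct eigenvalues of $A$. When a gap in the spectrum closes, the Pearcey process appears [7, 10]. When two groups of non-intersecting paths touch tangentially, one finds the tacnode process instead [1, 13, 17]. Both processes are determinantal.

On the Pfaffian side, skew-orthogonal polynomials describe the orthogonal ensembles and the Pfaff lattice [2, 3]. Li, Shen, Xiang and Yu [22] introduced multiple skew-orthogonal polynomials (MSOPs) and derived the 2-component Pfaff lattice hierarchy from them. They asked for a random matrix model characterized by MSOPs, as a Pfaffian analogue of (1.1). Yao and Li [29] later gave a lattice path interpretation, and Mañas [23] developed a theory of mixed type. We know of no scaling limit for these systems. Simply taking $X$ real in (1.1) produces an integral over the orthogonal group, for which no determinantal formula is available; see [11] for the resulting difficulty at a cusp.

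In this paper we study the ensemble
$$\frac1Z\,e^{-N\operatorname{Tr}(V(X)-XUAU^*)}\,dX\,dU, \tag{1.3}$$
where $X$ is real symmetric and $dU$ is Haar measure on the unitary group. For Hermitian $X$ the matrix $U$ could be absorbed into $X$, and (1.3) would reduce to (1.1). For $V=x^2/2$, the eigenvalues are the free endpoints of non-intersecting Brownian motions started from the eigenvalues of $A$. This case is known from the work of Katori and Tanemura [19], and is related to [24].

Our main result, Theorems 4.1 and 4.3, describes the closing of a gap in (1.3). Take two independent GOE soft edges that face each other, and give each configuration the sign $(-1)^{\mathcal N}$, where $\mathcal N$ counts the pairs of points that have passed each other. The total mass is the GOE Tracy–Widom distribution $F_1(\sigma)$, where $\sigma$ is the distance between the edges. After normalization, the union of the two configurations has a positive law. This law is Pfaffian, with a kernel built from the resolvent of $\operatorname{Ai}(\lambda+\mu+\sigma)$, and it is the universal limit of (1.3) at the transition. We call it the *Pfaffian tacnode process*. To our knowledge it has not appeared before.

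Section 2 shows that (1.3) is governed by MSOPs, derives a sign formula that splits the source into two blocks, and evaluates the Gaussian 2-component $\tau$-function. Section 3 proves edge universality for each block. Section 4 combines these results and computes the limiting kernel. Auxiliary facts are proved in the appendices.

## 2. A random matrix model for MSOPs

### 2.1. A brief review of MSOPs

Given weights $\omega_1,\dots,\omega_p$ and a multi-index $\vec v$ with $|\vec v|=n$, let $\varphi_1,\dots,\varphi_n$ be the list
$$\omega_1,\ x\omega_1,\ \dots,\ x^{v_1-1}\omega_1,\ \omega_2,\ \dots,\ x^{v_p-1}\omega_p,$$
and let $\mathcal V$ be its span. For functions or point masses, put
$$\langle f,g\rangle=\iint f(x)\operatorname{sgn}(y-x)g(y)\,dx\,dy,\qquad \operatorname{Pf}(f_1,\dots,f_{2r})=\operatorname{Pf}[\langle f_i,f_j\rangle].$$

For even $n$, the $\tau$-function is $\tau_{\vec v}=\operatorname{Pf}(\varphi_1,\dots,\varphi_n)$. For odd $n$, let
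$$R_{\vec v}(x)=\operatorname{Pf}(\varphi_1,\dots,\varphi_n,x)=\sum_k R_k(x)\omega_k(x),$$
where the entry pairing $\varphi_i$ with the symbol $x$ is $\varphi_i(x)$. This function is skew-orthogonal to $\mathcal V$. Up to normalization, the $R_k$ are the MSOPs of [22] for the sign kernel.

### 2.2. Pfaffian structure of the model

Throughout, $V\in C^2(\mathbb R)$ satisfies
$$0<\kappa\le V''\le L. \tag{2.1}$$
Remark 4.2 removes the upper bound for bounded sources.

Let $A$ be a real diagonal $n\times n$ matrix. We allow $n$ to differ from the parameter $N$, and write $\mathbb P_A,\mathbb E_A$ for (1.3). The eigenvalues of $X$ have density proportional to $\Delta(x)I_A(x)e^{-N\sum V(x_i)}$, where
$$\Delta(x)=\prod_{i<j}|x_i-x_j|,\qquad I_A(x)=\int_{U(n)}e^{N\operatorname{Tr}(\operatorname{diag}(x)UAU^*)}\,dU.$$

Let $a_1<\dots<a_p$ be the eigenvalues of $A$, with multiplicities $\vec v$, and use the weights (1.2). The confluent Harish-Chandra–Itzykson–Zuber formula gives, for $x_1<\dots<x_n$,
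$$\det[\varphi_j(x_i)]=C_{N,\vec v}\prod_{k<l}(a_l-a_k)^{v_kv_l}\,\Delta(x)I_A(x)e^{-N\sum V(x_i)},\qquad C_{N,\vec v}>0. \tag{2.2}$$
The ordered eigenvalues therefore have density $\det[\varphi_j(x_i)]/\tau_A$, where $\tau_A>0$ is the normalizing constant. Write $\#(x,y)$ for the number of points in the interval $(x,y)$.

**Proposition 2.1.** *(a) For odd $n$,*
$$R_{\vec v}(y)=\frac{\tau_A}{2}\,\frac{d}{dy}\,\mathbb E_A\operatorname{sgn}\det(y-X).$$
*(b) For even $n$ we have $\tau_A=\tau_{\vec v}$. Let $\Pi$ be the skew-orthogonal projection onto $\mathcal V$, and put*
$$\Phi_A(x,y)=\langle\delta_x-\Pi\delta_x,\delta_y\rangle=\operatorname{sgn}(y-x)+\Gamma_A(x,y).$$
*Then, for $y_1<\dots<y_{2r}$,*
$$\mathbb E_A\prod_{j=1}^r(-1)^{\#(y_{2j-1},y_{2j})}=\operatorname{Pf}[\Phi_A(y_i,y_j)]. \tag{2.3}$$
*The eigenvalues form a Pfaffian point process with kernel*
$$K(x,y)=-\frac12\begin{pmatrix}\operatorname{sgn}(y-x)+\Gamma&\partial_y\Gamma\\ \partial_x\Gamma&\partial_x\partial_y\Gamma\end{pmatrix},\qquad \Gamma=\Gamma_A(x,y). \tag{2.4}$$

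*Proof.* Expanding the determinant gives, for bounded symmetric $F$,
$$\tau_A\,\mathbb E_AF=\int_{\mathbb R^n}F(x)\prod_{i<j}\operatorname{sgn}(x_j-x_i)\prod_i\varphi_i(x_i)\,dx. \tag{2.5}$$
For an even number of variables, $\prod_{i<j}\operatorname{sgn}(x_j-x_i)=\operatorname{Pf}[\operatorname{sgn}(x_j-x_i)]$, as in de Bruijn [12]. Hence, for $n+m$ even and $y_1<\dots<y_m$,
$$\tau_A\,\mathbb E_A\prod_{j=1}^m\operatorname{sgn}\det(y_j-X)=\operatorname{Pf}(\varphi_1,\dots,\varphi_n,\delta_{y_1},\dots,\delta_{y_m}).$$
Taking $m=1$ and using $\partial_y\langle\varphi,\delta_y\rangle=2\varphi(y)$ gives (a). Taking $m=0$ gives $\tau_A=\tau_{\vec v}>0$, so $\Pi$ exists.

For $m=2r$, replace each $\delta_y$ by $\delta_y-\Pi\delta_y$. The Pfaffian is unchanged and its matrix becomes block diagonal, which proves (2.3). Lemma A.1 then gives (2.4). ∎

Note that $\Phi_A$ is antisymmetric, that $|\Phi_A|\le1$, and that
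$$\int\Phi_A(x,y)f(y)\,dy=0\qquad\text{for all }f\in\mathcal V. \tag{2.6}$$

### 2.3. Splitting the source

Suppose that $A=A_1\oplus A_2$ with $\max A_1<\min A_2$, where $\max$ and $\min$ refer to eigenvalues. Put
$$\Theta=\frac{\tau_A}{\tau_{A_1}\tau_{A_2}}.$$
For blocks of even size this is a ratio of Pfaffian $\tau$-functions.

**Proposition 2.2.** *Let $x$ and $y$ be independent spectra with laws $\mathbb P_{A_1}$ and $\mathbb P_{A_2}$. For bounded symmetric $F$,*
$$\Theta\;\mathbb E_AF=\mathbb E\Big[F(x\cup y)\prod_{i,j}\operatorname{sgn}(y_j-x_i)\Big]. \tag{2.7}$$
*Moreover,*
$$2\,\mathbb P(\max x<\min y)-1\le\Theta\le\mathbb P(\max x<\min y), \tag{2.8}$$
*and the spectrum under $\mathbb P_A$ is within total variation distance $1-\Theta$ of $x\cup y$.*

*Proof.* Split the variables in (2.5) into the two blocks, and apply (2.5) to each block. This gives (2.7). The choice $F=1$ gives the lower bound in (2.8).

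For distinct $a_i$, and $x_i$ in the same order, the Karlin–McGregor formula reads
$$\det[e^{Na_ix_j}]\,e^{-N\sum a_ix_i}=\mathbb P(\text{independent Brownian bridges from $Na_i$ to $x_i$ on $[0,1]$ do not meet}). \tag{2.9}$$
This probability is at most the product of the corresponding probabilities for the two blocks. Letting source eigenvalues merge within each block, we find that $\det[\varphi_j(x_i)]$ is at most the product of its two diagonal block minors.

Thus $\Theta$ times the law of the spectrum is dominated by the law of $x\cup y$ restricted to $\{\max x<\min y\}$. The remaining assertions follow. ∎

If $A_2$ is replaced by $A_2+s$, then $\Theta$ is continuous in $s$. By (2.2), it tends to $0$ as $\min A_2+s\downarrow\max A_1$. By (2.8), it tends to $1$ as $s\to\infty$, since then $\min y\to\infty$ in probability. So every value in $(0,1)$ is attained.

### 2.4. The Gaussian 2-component $\tau$-function

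**Proposition 2.3.** *Let $V=x^2/2$ and $p=2$, and put $d=\sqrt N(a_2-a_1)$. Let $Y$ be a $v_1\times v_2$ matrix of independent real standard Gaussians. Then*
$$\Theta=\mathbb P(\sqrt2\,\|Y\|\le d). \tag{2.10}$$

*Proof.* After an affine change of variable, the weights are $e^{-x^2/2}$ and $e^{-(x-d)^2/2}$. Then $\tau_{A_1}\tau_{A_2}$ does not depend on $d$. Let $P=UP_0U^*$ be a uniformly distributed complex projection of rank $v_2$, with $P_0$ a coordinate projection. By (2.2), up to factors independent of $d$,
$$\Theta\propto d^{v_1v_2}e^{-v_2d^2/2}\,\mathbb E\int e^{-\operatorname{Tr}X^2/2+d\operatorname{Tr}(X\operatorname{Re}P)}dX\;\propto\; d^{v_1v_2}\,\mathbb E\,e^{-\frac{d^2}4\operatorname{Tr}P(1-\bar P)}.$$

The last trace is the squared Hilbert–Schmidt norm of $(1-P_0)U^TUP_0$, an off-diagonal block of a matrix from the circular orthogonal ensemble. By [16], the $\min(v_1,v_2)$ squared singular values $T_j\in[0,1]$ of this block have density proportional to $\Delta(T)\prod T_j^{(|v_1-v_2|-1)/2}$.

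The substitution $s_j=d^2T_j/2$ cancels the factor $d^{v_1v_2}$ and gives
$$\Theta\propto\int_{0\le s_j\le d^2/2}\Delta(s)\prod_j s_j^{(|v_1-v_2|-1)/2}e^{-s_j/2}\,ds\;\propto\;\mathbb P(\|Y\|^2\le d^2/2).$$
Letting $d\to\infty$ shows that the constant of proportionality is $1$. ∎

A different link between non-intersecting paths and real Wishart matrices was found in [25].

## 3. Edge universality

Let $W_r$ be an $r\times r$ GOE matrix with off-diagonal variance $1/N$. Let $\xi_1>\xi_2>\cdots$ be the GOE soft edge process, that is, the limit in law of $N^{2/3}(\lambda_i(W_N)-2)$ [26]. The distribution function of $\xi_1$ is $F_1$.

In this section only, we order the eigenvalues as $x_1>\dots>x_n$, and list those of $A$ with multiplicity as $a_1=\dots=a_k>a_{k+1}\ge\dots\ge a_n$. We assume
$$\varepsilon N\le k\le n\le N$$
for a fixed $\varepsilon>0$. Both $V$ and $A$ may depend on $N$. Positive constants $c,C$ depend only on $\varepsilon,\kappa,L$.

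**Theorem 3.1.** *Put*
$$\ell_N=\frac{\mathbb E_A(x_1-x_2)}{\mathbb E(\xi_1-\xi_2)},\qquad E_N=\mathbb E_Ax_1-\ell_N\,\mathbb E\xi_1. \tag{3.1}$$
*Then $c\le N^{2/3}\ell_N\le C$ for large $N$, and $((x_i-E_N)/\ell_N)_{i\ge1}$ converges to $(\xi_i)_{i\ge1}$ in finite-dimensional distributions.*

The proof bounds the gaps between those of two deformed GOE matrices. We learned the idea of gap monotonicity from Aggarwal and Huang [4]. The use of the Hessian of the logarithmic interaction to control edge fluctuations goes back to Bourgade, Erdős and Yau [8].

### 3.1. Convexity properties of the unitary integral

On the convex set $\{\min_{i\le k}x_i>x_{k+1}>\dots>x_n\}$, define
$$G(x)=\frac{\Delta(x)I_A(x)}{\Delta(x_1,\dots,x_k)}.$$
This function is smooth, positive and symmetric in $x_1,\dots,x_k$.

**Lemma 3.2.** *The function $\log I_A$ is convex and $\log G$ is concave. Consequently, for $x_1>\dots>x_n$,*
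$$\partial_i\log I_A\ge\partial_{i+1}\log I_A\quad(i<n),\qquad \partial_i\log G\le\partial_{i+1}\log G\quad(i<k).$$

*Proof.* Convexity of $\log I_A$ is Hölder's inequality. If $k=n$, then $\log G$ is linear. Otherwise we may assume $a_{k+1}>\dots>a_n$, by continuity.

Separate $a_1,\dots,a_k$ slightly, and divide (2.9) for all $n$ bridges by (2.9) for the first $k$. The quotient is the probability that no two bridges meet, given that the first $k$ do not. Now let $a_1,\dots,a_k$ merge again. By (2.2), the quotient tends to a constant multiple of $G(x)e^{-N\sum a_ix_i}$.

The $k$ conditioned bridges converge in law, in the uniform norm, to the eigenvalues of
$$M(s)=(1-s)Na_1+s\operatorname{diag}(x_1,\dots,x_k)+H(s),$$
where $H$ is a Hermitian Brownian bridge from $0$ to $0$. The other paths are $z_j(s)=(1-s)Na_j+sx_j+B_j(s)$, with independent standard bridges $B_j$. Almost surely a Brownian bridge does not touch an independent continuous curve without crossing it. Therefore
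$$G(x)e^{-N\sum a_ix_i}\propto\mathbb P\big(\lambda_{\min}(M(s))>z_{k+1}(s)>\dots>z_n(s)\text{ for all }s\in[0,1]\big).$$

Since $\lambda_{\min}$ is concave, the event is a convex set in the joint variables $(x,H,B)$. Gaussian measures are log-concave, so the probability is log-concave in $x$ by Prékopa's theorem [9].

Finally, a convex function $f$ that is symmetric in $x_i,x_j$ satisfies $(x_i-x_j)(\partial_if-\partial_jf)\ge0$. This gives both inequalities. ∎

### 3.2. Comparison of gaps

Consider the Langevin dynamics
$$dx_i=\sqrt{2/N}\,dB_i+\Big(\frac1N\sum_{j\ne i}\frac1{x_i-x_j}+\frac1N\partial_i\log I_A-V'(x_i)\Big)dt, \tag{3.2}$$
started from the eigenvalue law of $\mathbb P_A$. Here the $B_i$ are independent Brownian motions. The system differs from Dyson Brownian motion with $\beta=1$ by a locally Lipschitz drift of linear growth. By Girsanov's theorem the particles never collide, and the process is stationary.

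For $r\le n$ and $\theta\ge0$, use the same Brownian motions to solve
$$dy_i=\sqrt{2/N}\,dB_i+\Big(\frac1N\sum_{j\le r,\,j\ne i}\frac1{y_i-y_j}-\theta y_i\Big)dt,\qquad i\le r. \tag{3.3}$$
Given $y(0)$, the vector $y(t)$ has the law of the spectrum of
$$e^{-\theta t}\big(\operatorname{diag}y(0)+\sqrt{t_\theta}\,W_r\big),\qquad t_\theta=\int_0^te^{2\theta s}ds.$$
Write $g_i(x)=x_i-x_{i+1}$.

**Lemma 3.3.** *(a) Let $r=k$ and $\theta\le\kappa$. If $g_i(x)\le g_i(y)$ for all $i<k$ at time $0$, then this holds at all times.*

*(b) Let $r=n$ and $\theta=L$. If $g_i(x)\ge g_i(y)$ for all $i<n$ at time $0$, then this holds at all times.*

*Proof.* The drift of $g_i$ in (3.3) is
$$D_i(g)=\frac1N\Big(\frac2{g_i}-\sum_{j\le r,\ j\ne i,i+1}\frac{g_i}{(y_i-y_j)(y_{i+1}-y_j)}\Big)-\theta g_i.$$
It is nondecreasing in each $g_j$ with $j\ne i$.

In case (a), the first $k$ equations of (3.2) have the form (3.3), with $-\theta y_i$ replaced by $f_i=N^{-1}\partial_i\log G-V'(x_i)$. Lemma 3.2 gives $f_i-f_{i+1}\le-\theta g_i(x)$. The noise cancels in $u=g(x)-g(y)$, so
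$$u'\le D(g(x))-D(g(y))=Q(t)u,$$
where $Q(t)$ is a continuous matrix with nonnegative off-diagonal entries. Such a differential inequality preserves $u\le0$.

In case (b), take $f_i=N^{-1}\partial_i\log I_A-V'(x_i)$. Now $f_i-f_{i+1}\ge-Lg_i(x)$, and the same argument applies to $-u$. ∎

Let $t\to\infty$ with $\theta=\kappa$ in (a) and $\theta=L$ in (b). We see that the first $k-1$ gaps under $\mathbb P_A$ lie, in stochastic order, between those of $W_n/\sqrt{2L}$ and those of $W_k/\sqrt{2\kappa}$. Lemma B.1 and the semicircle law then give
$$\|x_1-x_j\|_{L^2}\le C(j/N)^{2/3}\quad(j\le k),\qquad \mathbb E_A(x_1-x_j)\ge c(j/N)^{2/3}-o(1)\quad(j\le k). \tag{3.4}$$

### 3.3. Proof of Theorem 3.1

We use the following form of edge universality for the deformed GOE. It is a special case of the edge universality theorem in [5]; see also [21].

**Proposition 3.4 ([5]).** *Fix $t>0$. Let $\varepsilon N\le r\le N$, and let $d_1\ge\dots\ge d_r$ be deterministic with $d_1-d_r$ bounded. Put*
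$$m_j(\delta)=\frac1N\sum_i(\delta+d_1-d_i)^{-j},$$
*and suppose that the positive root $\delta$ of $t\,m_2(\delta)=1$ is bounded away from $0$. Then any fixed number of top gaps of $\operatorname{diag}(d)+\sqrt t\,W_r$, divided by $N^{-2/3}\,t\,m_3(\delta)^{1/3}$, converge jointly in law to the gaps of $\xi$.*

The condition on $\delta$ makes the edge regular and keeps the solution of the Dyson equation bounded near it. The transposition term in the Dyson equation of [5] changes the scale only by a factor $1+O(1/N)$. Since the proposition applies to every such deterministic sequence, it can be used conditionally on random $d_i$.

*Step 1: macroscopic profile.* It suffices to show that every subsequence has a further subsequence along which the theorem holds. So assume that $k/N\to\alpha$ and, by Helly's theorem, that $\mathbb E_A(x_1-x_{\lceil uN\rceil})\to q(u)$ for almost every $u\in(0,\alpha)$. By (3.4), $cu^{2/3}\le q(u)\le Cu^{2/3}$.

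By Lemma 3.2, the Hessian of minus the logarithm of the eigenvalue density dominates the form
$$\mathcal Q(v)=\kappa N|v|^2+\sum_{i<j\le k}\frac{(v_i-v_j)^2}{(x_i-x_j)^2}. \tag{3.5}$$
Gaussian concentration for uniformly log-concave measures gives $\max_i|x_i-\mathbb E_Ax_i|\to0$ in probability. Hence, in probability and locally uniformly in $\delta>0$,
$$\frac1N\sum_{i\le k}(\delta+x_1-x_i)^{-j}\to M_j(\delta):=\int_0^\alpha\frac{du}{(\delta+q(u))^j}.$$
For $j=2,3$ and $\delta\le1$ we have $M_j(\delta)\asymp\delta^{3/2-j}$.

For small $t$, define $\delta_t$ by $tM_2(\delta_t)=1$, and put $\gamma_t=tM_3(\delta_t)^{1/3}$. Then $\delta_t\asymp t^2$ and $c\le\gamma_t\le C$.

*Step 2: gaps.* Apply Lemma 3.3(a) with $\theta=0$ and $y(0)=(x_1(0),\dots,x_k(0))$. Given $x(0)$, Proposition 3.4 shows that the top gaps of $y(t)$, multiplied by $N^{2/3}$, converge to $\gamma_tg(\xi)$.

Next apply Lemma 3.3(b), with $y_i(0)=x_i(0)$ for $i\le k$ and $g_i(y(0))=\min(g_i(x(0)),1/N)$ for $i\ge k$. With probability tending to one, the additional points lie at distance between $c$ and $C$ from $x_1(0)$. They therefore add at most $C$ to $m_2$ and to $m_3$. Also $t_L=t(1+O(t))$. For $\delta\le1$,
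$$-\frac{d\log M_2}{d\log\delta}=\frac{2\delta M_3}{M_2}\ge c,\qquad 0\le-\frac{d\log M_3}{d\log\delta}\le3.$$
It follows that the root in Proposition 3.4 is now $\delta_t(1+O(t))$, and that the scale is $\gamma_t(1+O(t))N^{-2/3}$.

Since $x$ is stationary, the two comparisons give the following. For every bounded continuous nondecreasing function $F$ of finitely many gaps,
$$\mathbb EF\big((1-Ct)\gamma_tg(\xi)\big)-o(1)\le\mathbb E_AF\big(N^{2/3}g(x)\big)\le\mathbb EF\big(\gamma_tg(\xi)\big)+o(1).$$
Let $t\to0$ along a sequence on which $\gamma_t\to\gamma$. We obtain $N^{2/3}g(x)\Rightarrow\gamma g(\xi)$. The means converge too, by (3.4), so $N^{2/3}\ell_N\to\gamma\in[c,C]$.

*Step 3: location.* Write $\bar v_K=K^{-1}\sum_{i\le K}v_i$. For $2K\le k$, the Cauchy–Schwarz inequality gives
$$|\bar v_K-\bar v_{2K}|=\frac1{2K^2}\Big|\sum_{i\le K<j\le2K}(v_i-v_j)\Big|\le\frac{x_1-x_{2K}}{2K}\,\mathcal Q(v)^{1/2}.$$
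For $k/2<K'\le k$, we have $|\bar v_{K'}|\le CN^{-1}\mathcal Q(v)^{1/2}$. Sum over the scales $K,2K,4K,\dots$ and use (3.4). The Brascamp–Lieb inequality [9] then yields
$$\operatorname{Var}\bar x_K\le\mathbb E_A\sup_{v\ne0}\frac{\bar v_K^2}{\mathcal Q(v)}\le CK^{-2/3}N^{-4/3}. \tag{3.6}$$
Applied to the GOE itself, this also gives $\operatorname{Var}\bar\xi_K\le CK^{-2/3}$.

Now write
$$x_i-\mathbb E_Ax_1=\big[(x_i-\bar x_K)-\mathbb E_A(x_1-\bar x_K)\big]+\big[\bar x_K-\mathbb E_A\bar x_K\big].$$
By Step 2, $N^{2/3}$ times the first bracket converges, jointly in $i$, to $\gamma(\xi_i-\mathbb E\xi_1)-\gamma(\bar\xi_K-\mathbb E\bar\xi_K)$. By (3.6), $N^{2/3}$ times the second bracket is $O(K^{-1/3})$ in $L^2$. Letting $K\to\infty$ completes the proof. ∎

## 4. The Pfaffian tacnode process

### 4.1. Universality at a closing gap

Fix $\sigma\in\mathbb R$ and $b=(b_1,b_2)$ with $b_1,b_2>0$ and $b_1^3+b_2^3=1$. Take independent copies $\xi,\xi'$ of the GOE soft edge process, and put
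$$\zeta_i=b_1\xi_i-\frac\sigma2,\qquad \zeta'_j=\frac\sigma2-b_2\xi'_j,\qquad \mathcal N=\#\{(i,j):\zeta_i>\zeta_j'\}.$$
Almost surely $\mathcal N$ is finite. Define a signed measure $\mathcal T_{\sigma,b}$ on point configurations by
$$\int F\,d\mathcal T_{\sigma,b}=\frac{\mathbb E\big[(-1)^{\mathcal N}F(\zeta\cup\zeta')\big]}{F_1(\sigma)}. \tag{4.1}$$

Let $A=A_1\oplus A_2$ have size $N$, with $\max A_1<\min A_2$. Assume that each of these two eigenvalues has multiplicity at least $\varepsilon N$. The other eigenvalues of $A$ are arbitrary, and $V$ and $A$ may depend on $N$.

Theorem 3.1 gives constants $E^{(1)},\ell^{(1)}$ for the upper edge of $\mathbb P_{A_1}$. By reflection, it gives $E^{(2)},\ell^{(2)}$ for the lower edge of $\mathbb P_{A_2}$. Put
$$\ell=\big((\ell^{(1)})^3+(\ell^{(2)})^3\big)^{1/3},\quad E=\frac{E^{(1)}+E^{(2)}}2,\quad \sigma_N=\frac{E^{(2)}-E^{(1)}}\ell,\quad b_N=\frac{(\ell^{(1)},\ell^{(2)})}\ell.$$
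Then $\ell\asymp N^{-2/3}$, and both components of $b_N$ stay away from $0$.

**Theorem 4.1.** *The measure $\mathcal T_{\sigma,b}$ is a probability measure. Under the assumptions above:*

*(a) $\Theta-F_1(\sigma_N)\to0$ as $N\to\infty$.*

*(b) Suppose that $\Theta\to F_1(\sigma)$ with $\sigma\in\mathbb R$, or equivalently that $\sigma_N\to\sigma$. Along any subsequence on which $b_N\to b$, the point process $\{(x_i-E)/\ell\}$ under $\mathbb P_A$ converges in law to $\mathcal T_{\sigma,b}$.*

*Proof.* Suppose first that $\sigma_N\to\sigma$ and $b_N\to b$. By Theorem 3.1 and Skorokhod's representation, we can couple the spectra in (2.7) so that, after rescaling, the top points of $x$ and the bottom points of $y$ converge almost surely to the $\zeta_i$ and $\zeta_j'$.

We have $\zeta_i\to-\infty$ and $\zeta_j'\to\infty$, and there are no ties. Hence the configurations converge vaguely, and the product of signs in (2.7) is eventually $(-1)^{\mathcal N}$. For bounded continuous functions $F$ of the rescaled configuration, this gives
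$$\Theta\;\mathbb E_AF\to\mathbb E\big[(-1)^{\mathcal N}F(\zeta\cup\zeta')\big]. \tag{4.2}$$
This argument works with any centering and scaling for which the two edges converge.

To evaluate $\mathbb E(-1)^{\mathcal N}$, use the Gaussian model in the variables of Proposition 2.3. Its blocks are GOE matrices, with spectral radii $\sqrt{2v_k}$ and edge scales $\ell^{(k)}=2^{-1/2}v_k^{-1/6}$. Let $v_1/v_2\to(b_2/b_1)^6$, and take $d=\sqrt{2v_1}+\sqrt{2v_2}+\sigma\ell$. Johnstone's theorem [18] says that
$$\frac{\sqrt2\,\|Y\|-\sqrt{2v_1}-\sqrt{2v_2}}{2^{-1/2}(v_1^{-1/2}+v_2^{-1/2})^{1/3}}\Rightarrow\xi_1,$$
and the denominator is exactly $\ell$. So (2.10) and (4.2) give
$$\mathbb E(-1)^{\mathcal N}=F_1(\sigma)>0\qquad\text{for all }\sigma\text{ and }b. \tag{4.3}$$
Thus $\mathcal T_{\sigma,b}$ has total mass $1$. It is nonnegative because the left side of (4.2) is nonnegative for $F\ge0$.

Return to the general model. If $\sigma_N\to\infty$, then $\mathbb P(\max x<\min y)\to1$, and $\Theta\to1$ by (2.8). If $\sigma_N\to-\infty$, then $\Theta\to0$ in the same way. Together with (4.2) and (4.3), this proves (a) by passing to subsequences.

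Since $F_1$ is continuous and strictly increasing, the two hypotheses in (b) are equivalent. The conclusion of (b) follows from (4.2). ∎

By Section 2.3, every value of $\sigma$ is reached by translating $A_2$. When $\Theta\to1$, the two groups of eigenvalues become independent, by Proposition 2.2.

For an explicit example, take $V=x^2/2$, and let $A$ have the eigenvalues $\pm(1+\sigma N^{-2/3}/2)$ with equal multiplicities. Then $\{N^{2/3}x_i\}$ converges to $\mathcal T_{\sigma,b}$ with $b_1=b_2=2^{-1/3}$.

**Remark 4.2.** If $V$ is fixed and $\|A\|$ is bounded, the condition $V''\le L$ can be dropped. In particular, every polynomial with $V''>0$ is allowed.

Indeed, $|\partial_i\log I_A|\le N\|A\|$ and $\int_0^1\log|u-x_j|\,du\ge\log(1+|x_j|)-C$. By Jensen's inequality, the conditional density of one unordered eigenvalue given the others is at most $(C(1+|x|))^Ne^{-N(V(x)-\|A\||x|)}$. So the spectrum lies in a fixed interval with probability at least $1-e^{-N}$.

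Modify $V$ outside this interval so that (2.1) holds. The same estimate applies to the modified potential. Hence the laws change by $o(1)$ in total variation, and $\Theta$ changes by a factor $1+o(1)$.

### 4.2. The correlation kernel

For $k=1,2$, define
$$\alpha_k(x)=\frac1{b_k}\operatorname{Ai}\Big(\frac{x+\sigma/2}{b_k}\Big),\qquad J_k(x)=\int_x^\infty\alpha_k(s)\,ds,$$
and put
$$\psi_x(\lambda)=1-J_1(\lambda+x)-J_2(\lambda-x),\qquad\lambda\ge0.$$
Write $(f,g)=\int_0^\infty fg\,d\lambda$. Let $\mathcal B$ be the operator on $\mathbb R_+$ with kernel $\operatorname{Ai}(\lambda+\mu+\sigma)$, so that $F_1(\sigma)=\det(1-\mathcal B)$ [15].

We let $\mathcal B$ act on $\mathcal X=L^2(\mathbb R_+,e^{-\lambda}d\lambda)$. There it is compact, and it maps into smooth, rapidly decreasing functions. On $L^2(\mathbb R_+)$ it has norm less than $1$, because $\mathcal B^2$ is the Airy kernel on $(\sigma,\infty)$. Hence $1\pm\mathcal B$ are invertible on $\mathcal X$.

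**Theorem 4.3.** *The process $\mathcal T_{\sigma,b}$ is Pfaffian. Its $r$-point correlation function is $\operatorname{Pf}[K(x_i,x_j)]_{i,j=1}^r$, where $K$ is given by (2.4) with*
$$\boxed{\ \Gamma(x,y)=\big(\partial_y\psi_y,(1-\mathcal B)^{-1}\psi_x\big)-\big(\partial_x\psi_x,(1-\mathcal B)^{-1}\psi_y\big).\ } \tag{4.4}$$

The proof starts from a finite-rank reduction in the spirit of [2, 28]. It uses antisymmetry in place of an evaluation of the finite-rank part.

*Proof.* We use the Gaussian model with $v_k=n_k+1$, where $n_1,n_2$ are even and $n_1/n_2\to(b_2/b_1)^6$. Take $\ell^{(k)}=2^{-1/2}n_k^{-1/6}$ and the weights $e^{-(x-a_k)^2/2}$, with
$$a_1=-\sqrt{2n_1}-\ell\sigma/2,\qquad a_2=\sqrt{2n_2}+\ell\sigma/2.$$
Let $\Phi_N$ be the function $\Phi_A$ in the variables scaled by $\ell$.

By (4.1), $\mathcal T_{\sigma,b}$ is simple and has no fixed atoms. So (2.3) and (4.2) show that $\Phi_N$ converges pointwise to an antisymmetric function $\Phi$, and that (2.3) holds for $\mathcal T_{\sigma,b}$ with this $\Phi$. By Lemma A.1, it remains to prove that $\Phi(x,y)=\operatorname{sgn}(y-x)+\Gamma(x,y)$.

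*Step 1: equations at finite size.* Let $h_j$ be the orthonormal Hermite functions, with $h_j=0$ for $j<0$. Put $\eta_k=1/(\ell\sqrt{2n_k})$ and
$$\alpha_{1,N}(y,\lambda)=\sqrt{\ell/\eta_1}\;h_{n_1-\lceil\lambda/\eta_1\rceil}(\ell y-a_1),\qquad \alpha_{2,N}(y,\lambda)=\sqrt{\ell/\eta_2}\;h_{n_2-\lceil\lambda/\eta_2\rceil}(a_2-\ell y).$$
Let $\mathcal A_k$ be the operator with kernel $\alpha_{k,N}$. It maps step functions of mesh $\eta_k$ on $(0,n_k\eta_k]$ isometrically onto the span of the first $n_k$ Hermite functions of block $k$.

Let $u_k(y)$ be the multiple of $\int\operatorname{sgn}(y-z)\alpha_{k,N}(z,0)\,dz$ normalized by $u_1(\pm\infty)=\pm1$ and $u_2(\pm\infty)=\mp1$.

For even $n$, the span of $h_0,\dots,h_n$ has the basis $h_0',\dots,h_{n-1}',h_n$. Fix $x$ and write $s_x(y)=\operatorname{sgn}(y-x)$. The definition of $\Phi_A$ then gives
$$\Phi_N(x,\cdot)=s_x+c_1u_1+c_2u_2+\mathcal A_1f_1+\mathcal A_2f_2 \tag{4.5}$$
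for some numbers $c_k$ and step functions $f_k$.

Moreover $\mathcal A_k^Tu_k=0$. Indeed, for even $n$, the odd primitive of $h_n$ is orthogonal to every even $h_j$ by parity. For odd $j<n$, integrate by parts and use that $h_j$ has a primitive in the span of $h_0,\dots,h_{j-1}$.

With $\mathcal B_N=\mathcal A_1^T\mathcal A_2$, the orthogonality relation (2.6) therefore gives
$$f_1+\mathcal B_Nf_2=-\mathcal A_1^T(s_x+c_2u_2),\qquad f_2+\mathcal B_N^Tf_1=-\mathcal A_2^T(s_x+c_1u_1). \tag{4.6}$$

*Step 2: passage to the limit.* The Airy convolution identity and $b_1^3+b_2^3=1$ give
$$\int_{\mathbb R}\alpha_1(\lambda+y)\alpha_2(\mu-y)\,dy=\operatorname{Ai}(\lambda+\mu+\sigma).$$
In Lemma B.2, use $M=2$ for one factor and $M=1$ for the other, according to the sign of $y$. This bounds $|\alpha_{1,N}(y,\lambda)\alpha_{2,N}(y,\mu)|$ by $C(1+\lambda)(1+\mu)e^{-\lambda-\mu-|y|}$. So $\mathcal B_N$ and $\mathcal B_N^T$ converge to $\mathcal B$ in Hilbert–Schmidt norm on $\mathcal X$.

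The same lemma and dominated convergence give the following weak limits in $\mathcal X$:
$$\mathcal A_1^Ts_x\to2J_1(\lambda+x)-1,\qquad \mathcal A_2^Ts_x\to1-2J_2(\lambda-x),\qquad \mathcal A_1^Tu_2,\ \mathcal A_2^Tu_1\to1-\mathcal B1.$$
They also show that $\alpha_{k,N}(y,\cdot)$ converges strongly in the dual space $L^2(e^\lambda d\lambda)$.

Suppose that $c_1,c_2$ converge along a subsequence. Then $f_1,f_2$ converge weakly, by (4.6). Put $g_k=\lim(f_k-c_k)$ and $c_0=\lim(c_1+c_2)$. The limits of (4.5) and (4.6) are
$$\Phi(x,y)=s_x(y)+c_0+(\alpha_1(\cdot+y),g_1)+(\alpha_2(\cdot-y),g_2), \tag{4.7}$$
$$g_1+\mathcal Bg_2=1-2J_1(\lambda+x)-c_0,\qquad g_2+\mathcal Bg_1=2J_2(\lambda-x)-1-c_0. \tag{4.8}$$

*Step 3: the numbers $c_k$ are bounded.* Letting $y\to\infty$ in (4.5) gives $|1+c_1-c_2|\le1$. Suppose that $|c_1|\to\infty$ along a subsequence. Divide (4.5) and (4.6) by $c_1$ and repeat Step 2. With $e=(1+\mathcal B)^{-1}1$, we obtain
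$$\big(\alpha_1(\cdot+y)+\alpha_2(\cdot-y),\,e\big)=1\qquad\text{for all }y.$$
Differentiate in $y$ and integrate by parts:
$$e(0)\big(\alpha_1(y)-\alpha_2(-y)\big)=-\big(\alpha_1(\cdot+y)-\alpha_2(\cdot-y),\,e'\big).$$
The right side belongs to $L^2(dy)$, because $e'\in L^2$ and the Airy transform is unitary. But $\alpha_1(y)-\alpha_2(-y)$ does not belong to $L^2$. Hence $e(0)=0$.

Differentiating $(1+\mathcal B)e=1$ gives $(1-\mathcal B)e'=e(0)\operatorname{Ai}(\lambda+\sigma)=0$. So $e'=0$, and therefore $e=0$, which is a contradiction. Thus (4.7) and (4.8) hold for some $c_0=c_0(x)$.

*Step 4: antisymmetry.* Put
$$\chi_x=(1-\mathcal B)^{-1}\psi_x,\qquad \rho_x=(1+\mathcal B)^{-1}\big(J_1(\cdot+x)-J_2(\cdot-x)+c_0\big).$$
These functions tend to $1$ and $c_0$ at infinity, and their derivatives decrease rapidly. Equation (4.8) says that $g_1=\chi_x-\rho_x$ and $g_2=-\chi_x-\rho_x$. Hence
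$$\Phi(x,y)=s_x(y)+c_0+(\partial_y\psi_y,\chi_x)-(\partial_\lambda\psi_y,\rho_x).$$

We have $\partial_\lambda(1+\mathcal B)\rho_x=-\partial_x\psi_x$. Therefore, with primes denoting $\partial_\lambda$,
$$(\partial_\lambda\psi_y,\rho_x)-(\partial_x\psi_x,\chi_y)=\big(((1-\mathcal B)\chi_y)',\rho_x\big)+\big(((1+\mathcal B)\rho_x)',\chi_y\big).$$
The terms containing $\mathcal B$ cancel, since the kernel $\operatorname{Ai}'(\lambda+\mu+\sigma)$ is symmetric. What remains is $\int_0^\infty(\chi_y\rho_x)'\,d\lambda=c_0-\chi_y(0)\rho_x(0)$. We conclude that
$$\Phi(x,y)=\operatorname{sgn}(y-x)+\Gamma(x,y)+\rho_x(0)\chi_y(0).$$
The last term is antisymmetric, because all the others are. An antisymmetric kernel of rank at most one vanishes, and the proof is complete. ∎

**Remark 4.4.** The density of the process is
$$\tfrac12\big(\partial_x\psi_x,(1-\mathcal B)^{-1}\partial_x\psi_x\big)-\tfrac12\big(\partial_x^2\psi_x,(1-\mathcal B)^{-1}\psi_x\big).$$
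As a check, delete $\mathcal B$ and $J_2$ and set $\alpha_1=\operatorname{Ai}$. The formula becomes $\int_x^\infty\operatorname{Ai}^2+\frac12\operatorname{Ai}(x)\int_{-\infty}^x\operatorname{Ai}$, the known density at the GOE soft edge.

## 5. Concluding remarks

The ensemble (1.3) answers the question of [22]. Its partition function is a multi-component Pfaffian $\tau$-function, and the linear form of the MSOPs is the derivative of the average sign of its characteristic polynomial. Its phase transition is described by the process (4.1), with the kernel (4.4).

Our results cover the separated phase $\Theta\to1$ and the whole critical window. They do not describe the spectrum between the two blocks when $\Theta\to0$. For a general potential, the centering and scaling are given by the expectations (3.1) rather than in closed form. The unitary average in (1.3) is essential, so nothing is claimed for the GOE plus a deterministic matrix.

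Two extensions seem natural. One is the symplectic case. The other is a multi-time process with a boundary parameter, which should be related to the half-space Airy line ensembles (see [14]) as the tacnode process is to the Airy line ensemble.

## Appendix A. From parities to Pfaffian correlations

The following argument is modelled on that of Tribe and Zaboronski [27].

**Lemma A.1.** *Suppose that a simple point process on $\mathbb R$ without fixed atoms satisfies (2.3) with $\Phi=\operatorname{sgn}(y-x)+\Gamma$. Assume that $\Gamma$ is antisymmetric and that $\partial_x\Gamma$, $\partial_y\Gamma$, $\partial_x\partial_y\Gamma$ are continuous. Then the process is Pfaffian with kernel (2.4).*

*Proof.* Let $\mathbb J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Consider $r$ separated intervals $(x_j,x_j+h_j)$. By (2.3), the probability that each contains an odd number of points is $(-\frac12)^r\operatorname{Pf}(\Phi-\mathbb J)$, where $\Phi$ is evaluated at the $2r$ endpoints.

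Subtract row and column $2j-1$ from row and column $2j$. This shows that the probability is $h_1\cdots h_r(\operatorname{Pf}[K(x_i,x_j)]+o(1))$, locally uniformly, as the $h_j$ tend to $0$.

Now fix disjoint compact intervals $S_1,\dots,S_r$ and subdivide them dyadically. The number of cells of $S_j$ with an odd count increases to $\#S_j$, because the process is simple. Monotone convergence gives $\mathbb E\prod_j\#S_j=\int_{S_1\times\dots\times S_r}\operatorname{Pf}[K(x_i,x_j)]\,dx$. ∎

## Appendix B. Estimates for the GOE and for Hermite functions

**Lemma B.1.** *For $\varepsilon N\le r\le N$ and $j\le r$, we have $\|\lambda_1(W_r)-\lambda_j(W_r)\|_{L^2}\le C(j/N)^{2/3}$.*

*Proof.* By scaling we may take $N=r$. The tail bound of [20] gives $\|(\lambda_1-2)_+\|_{L^2}\le Cr^{-2/3}$. For $j>r/6$, the claim follows from the $L^2$ bound on $\|W_r\|$.

For $j\le r/6$, use the tridiagonal form of $\sqrt r\,W_r$. Its entries are independent, with $N(0,2)$ variables on the diagonal and chi variables with $r-1,r-2,\dots,1$ degrees of freedom next to it.

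Put $s=\lceil(r/j)^{1/3}\rceil$. Among the first $j(s+1)$ coordinates, take $j$ unit vectors with a sine profile, supported on non-adjacent blocks of length $s$. Each has a Rayleigh quotient with mean at least $2-C(s^{-2}+js/r)$ and variance at most $C/(rs)$. By the min-max principle, $\lambda_j$ is at least the smallest of these quotients. Hence
$$\|(2-\lambda_j)_+\|_{L^2}\le C\big(s^{-2}+js/r+\sqrt{j/(rs)}\big)\le C(j/r)^{2/3}.\qquad∎$$

**Lemma B.2.** *In the setting of Theorem 4.3, $\alpha_{1,N}(y,\lambda)\to\alpha_1(\lambda+y)$ pointwise, $u_1(y)\to1-J_1(y)$ pointwise, and $\mathcal A_1^T1\to1$ weakly in $\mathcal X$. For $M=1,2$, all $y\in\mathbb R$ and all $\lambda\ge0$,*
$$|\alpha_{1,N}(y,\lambda)|\le C(1+\lambda)e^{-M(\lambda+y)},\qquad |1-u_1(y)|\le Ce^{-My}.$$
*The same statements hold for the second block, with $y$ replaced by $-y$ in the limits and bounds.*

*Proof.* Write $n=n_1$ and $j=n-\lceil\lambda/\eta_1\rceil$. We use three classical facts.

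- Locally uniformly in $s$, $\;2^{-1/4}j^{1/12}h_j(\sqrt{2j+1}+2^{-1/2}j^{-1/6}s)\to\operatorname{Ai}(s)$.
- $\|h_j\|_\infty\le C(j+1)^{-1/12}$.
- $\int h_j=0$ for odd $j$, and $\int h_j\sim2^{3/4}j^{-1/4}$ for even $j$.

The first fact gives the pointwise limit of $\alpha_{1,N}$.

Since $h_j''=(x^2-2j-1)h_j$, the maximum principle gives, for every $m>0$ and every real $x$,
$$|h_j(x)|\le\|h_j\|_\infty\exp\big(-m(x-\sqrt{2j+1+m^2})\big).$$
Take $m=M/\ell$ and $x=\sqrt{2n}+\ell(y+\sigma/2)$. Use
$$\sqrt{2j+1+m^2}\le\sqrt{2n}+\frac{2j+1+m^2-2n}{2\sqrt{2n}}.$$
The exponent is then at most $-M(y+\lambda)+C$. Also $n/(j+1)\le C(1+\lambda)^{3/2}$, since $j<n/2$ forces $\lambda\ge cn^{2/3}$. Together with the second fact, this proves the bound on $\alpha_{1,N}$.

Next, $(\mathcal A_1^T1)(\lambda)=(2n)^{1/4}\int h_j$ is bounded by $C(1+\lambda)$. On compact sets it alternates between $0$ and $2+o(1)$ on cells of length $\eta_1\to0$. So it converges weakly to $1$.

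Finally, $\int\alpha_{1,N}(z,0)\,dz\to2$, and therefore $1-u_1(y)=(1+o(1))\int_y^\infty\alpha_{1,N}(z,0)\,dz$. This gives both statements about $u_1$. ∎
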